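\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spc}{\mathcal{S}}
\newcommand{\map}{\mathcal{F}}
\newcommand{\bil}{\mathcal{B}}
\newcommand{\scal}[1]{\langle #1\rangle}

\begin{document}
\title[Critical well-posedness for surface growth]
  {A short proof of critical well-posedness in a surface growth model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35A01, 35A02, 35B44, 35B65, 35K55}
\keywords{surface growth, critical space, uniqueness, regularity, blow-up}

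\begin{abstract}
We give a short proof of the theorem of Bl\"omker and Romito on smooth
solutions of a surface growth model with data in $\dot H^{1/2}$. One
contraction, in a norm built from the initial condition, yields every part
of the theorem, with explicit constants. The non-linearity is estimated by
the Cauchy--Schwarz inequality alone. Uniqueness among weak solutions with
the energy inequality follows from the same construction.
\end{abstract}
\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The subject of this note is the equation
\begin{equation}\label{e:SG}
\partial_t h=-h_{xxxx}-(h_x^2)_{xx}
\end{equation}
for a real height profile $h$ which is $L$-periodic in $x$ and has mean
zero. It is a reduced model for the growth of amorphous films
\cite{RLH00}, and its theory runs parallel to that of the 3D
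Navier--Stokes equations; see the survey \cite{BR15}. The parallel rests on
the cancellation
\begin{equation}\label{e:key}
\int_0^L h_{xx}h_x^2\,dx=\frac13\int_0^L (h_x^3)_x\,dx=0 .
\end{equation}

\subsection{Existence of solutions}

Global weak solutions exist for data in $L^2$, see Stein \& Winkler
\cite{SW05}. Bl\"omker \& Romito \cite[Theorem 2.2]{BR09} showed that data
in the critical space $\dot H^{1/2}$ give rise to smooth solutions. These
are global for small data, and otherwise they persist until all
$\dot H^\beta$ norms with $\beta>\frac12$ blow up. Their proof combines a
fixed point in $\dot H^{1+\alpha}$, $0<\alpha<\frac12$, a product estimate
in fractional Sobolev spaces obtained by splitting frequencies, a separate
lemma for continuity at $t=0$, and energy estimates in every $\dot H^n$.
For uniqueness among weak solutions \cite[Theorem 2.11]{BR09} they run a
second fixed point in a smaller space.

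The closest later work is \cite{BR12}, where the same authors follow Koch
\& Tataru \cite{KT01} and use the norm $\sup_t t^{1/4}|h_x(t)|_{L^\infty}$.
The contraction there is short and covers a much larger class of data.
However, the resulting existence theorem does not address continuity in
$\dot H^{1/2}$, and smoothness requires a further induction over all
derivatives of the Picard iterates.

In Section \ref{s:critical} we prove both theorems of \cite{BR09} in full,
using no result from these papers. We need one bilinear estimate and one
fixed point. There is no fractional product estimate, and no estimate of
the non-linearity in higher norms. Three observations make this possible.
\begin{itemize}
\item Every Fourier coefficient of $h_x^2$ is bounded by the mean of
  $h_x^2$. In one dimension this crude bound is enough to close the fixed
  point in $\dot H^1$, and it also controls the Duhamel term in
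  $\dot H^{1/2}$.
\item The bound is unaffected by the weight $\e^{t|k|/2}$ on the $k$-th
  mode. Hence the fixed point is smooth in space by construction.
\item We measure the solution against an explicit function $\varphi(t)$
  of the datum, in place of a power of $t$. The existence time, the
  continuity at $t=0$, the blow-up rate and the integrability needed for
  uniqueness are then read off from $\varphi$.
\end{itemize}

Each device has a history, and our contribution is to combine them.
Contractions with time weights go back to Fujita \& Kato \cite{FK64}.
Bounding the Fourier transform of a quadratic term by its $L^1$ norm is
familiar from Schonbek \cite{Sch85}, and is used for this model by Lee
\cite{Lee26}. Exponential weights are due to Duchon \& Robert \cite{DR88}
and Foias \& Temam \cite{FT89}; we take the form used by Ambrose
\cite{Amb19} for another fourth order growth equation on the torus. The
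function $\varphi$ is equivalent to a rescaled Peetre $K$-functional of the
datum for the pair $(L^2,\dot H^1)$, see \cite{BL76}, and it plays the role
of a frequency envelope in the sense of Tao \cite{Tao01}.

\subsection{Energy equality}

Let $h$ be a solution which is smooth for $t>0$ and tends to $h_0$ in $L^2$
as $t\downarrow0$. Test \eqref{e:SG} with $h$ on $[s,t]$, use
\eqref{e:key}, and let $s\downarrow0$. This gives
\begin{equation}\label{e:energy}
|h(t)|_{L^2}^2+2\int_0^t|h_{xx}(s)|_{L^2}^2\,ds=|h_0|_{L^2}^2 .
\end{equation}
The \emph{energy inequality} is \eqref{e:energy} with $\le$ in place of $=$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence and uniqueness in the critical space}\label{s:critical}

If $h$ solves \eqref{e:SG} with period $L$, then $h(\lambda^4t,\lambda x)$
solves it with period $L/\lambda$. This scaling preserves the
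$\dot H^{1/2}$ norm, which is why that space is called critical. It also
allows us to assume from now on that $L=2\pi$.

\subsection{Function spaces}

We write $u_k$ for the Fourier coefficients of $u$ and
$\scal{u,v}=\frac1{2\pi}\int_0^{2\pi}uv\,dx$. Frequencies always range over
the non-zero integers, and $h_0$ always denotes the initial condition. For
$\beta,t\ge0$ set
$$
|u|_\beta^2=\sum_k|k|^{2\beta}|u_k|^2,
\qquad
|u|_{\beta,t}^2=\sum_k|k|^{2\beta}\e^{t|k|}|u_k|^2 .
$$
The space $\dot H^\beta$ consists of the real periodic functions of mean
zero with $|u|_\beta<\infty$. With $A=\partial_x^4$, the semigroup
$\e^{-tA}$ multiplies $u_k$ by $\e^{-tk^4}$.

Since $|l+m|\le|l|+|m|$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:CS}
\e^{t|k|/2}\,|(u_xv_x)_k|
\le\sum_{l+m=k}\e^{t|l|/2}|lu_l|\;\e^{t|m|/2}|mv_m|
\le|u|_{1,t}\,|v|_{1,t}.
\end{equation}
This is the only product estimate in the construction of the solution.

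\subsection{Existence in \texorpdfstring{$\dot H^{1/2}$}{H1/2}}

\begin{definition}
Let $h_0\in\dot H^{1/2}$ be non-zero, with Fourier coefficients $a_k$. For
$t>0$ put
$$
\varphi(t)=\Bigl(\sum_k\min\{k^2,t^{-1/2}\}\,|a_k|^2\Bigr)^{1/2},
\qquad
\eps(t)=t^{1/8}\varphi(t).
$$
For $T\in(0,\infty]$ let $\spc(T)$ be the space of all
$u\in C((0,T);\dot H^1)$ with
$$
\|u\|=\sup_{0<t<T}\frac{|u(t)|_{1,t}}{\varphi(t)}<\infty .
$$
\end{definition}

This is a Banach space. Indeed, a Cauchy sequence converges in $\dot H^1$
locally uniformly in time, and then in norm by Fatou's lemma. As $\varphi$
is non-increasing, we have
\begin{equation}\label{e:decay}
|u_k(t)|\le\|u\|\,\varphi(\tau)\,\e^{-\tau|k|/2}
\qquad\text{for }0<\tau\le t<T.
\end{equation}
So if $\|u\|<\infty$ and each $u_k$ is continuous, then
$u\in C((0,T);\dot H^n)$ for every $n$.

The following is \cite[Theorem 2.2]{BR09}, with explicit constants.

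\begin{theorem}\label{t:main}
For every $h_0\in\dot H^{1/2}$ there are a time $T_\bullet\in(0,\infty]$,
determined by $h_0$, and a solution $h\in C([0,T_\bullet);\dot H^{1/2})$ of
\eqref{e:SG} with $h(0)=h_0$, such that:
\begin{enumerate}
\item $h\in C^\infty((0,T_\bullet)\times[0,2\pi])$;
\item the energy equality \eqref{e:energy} holds for all $t<T_\bullet$;
\item if $|h_0|_{1/2}\le\frac1{50}$, then $T_\bullet=\infty$;
\item if $T_\bullet<\infty$, then $|h(t)|_\beta\to\infty$ as
  $t\uparrow T_\bullet$ for every $\beta>\frac12$. For
  $\beta\in(\frac12,1]$ one has, more precisely,
  \begin{equation}\label{e:leray}
  |h(t)|_\beta\ge\tfrac1{50}\,(T_\bullet-t)^{-(2\beta-1)/8},
  \qquad 0<t<T_\bullet .
  \end{equation}
\end{enumerate}
\end{theorem}

We shall solve the mild equation $h=\map(h)$, where
$\map(u)(t)=\e^{-tA}h_0+\bil(u,u)(t)$ and $\bil$ is defined mode by mode as
$$
\bil(u,v)_k(t)=k^2\int_0^t\e^{-(t-s)k^4}(u_xv_x)_k(s)\,ds .
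$$
The first lemma deals with the datum and the second with $\bil$.

\begin{lemma}\label{l:datum}
For $0<s\le t$ and $\beta\in[\frac12,1]$,
\begin{equation}\label{e:datum}
|\e^{-tA}h_0|_{1,t}\le\varphi(t),\qquad
\varphi(s)^2\le\sqrt{t/s}\;\varphi(t)^2,\qquad
\eps(t)\le t^{(2\beta-1)/8}|h_0|_\beta .
\end{equation}
Moreover, $\eps(t)\to0$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
Let $m(t)=\min\{k^2,t^{-1/2}\}$. The three bounds hold term by term, because
$$
k^2\e^{t|k|-2tk^4}\le k^2\e^{-tk^4}\le m(t),\qquad
\sqrt s\,m(s)\le\sqrt t\,m(t),\qquad
m(t)\le|k|^{2\beta}t^{-(1-\beta)/2}.
$$
Finally, $t^{1/4}m(t)$ is at most $|k|$ and tends to $0$ as $t\downarrow0$.
So $\eps(t)\to0$ by dominated convergence.
\end{proof}

\begin{lemma}\label{l:bilinear}
Let $u,v\in\spc(T)$. Then the coefficients of $\bil(u,v)$ are continuous in
time, and for $0<t<T$,
\begin{equation}\label{e:bilinear}
\begin{aligned}
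|\bil(u,v)(t)|_{1,t}&\le10\,\eps(t)\varphi(t)\,\|u\|\,\|v\|,\\
|\bil(u,v)(t)|_{1/2}&\le10\,\eps(t)^2\,\|u\|\,\|v\| .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\|u\|=\|v\|=1$. By \eqref{e:CS} and \eqref{e:datum},
$$
|(u_xv_x)_k(s)|\le\e^{-s|k|/2}\varphi(s)^2
\le\e^{-s|k|/2}\sqrt{t/s}\;\varphi(t)^2,\qquad 0<s\le t.
$$
This is integrable at $s=0$, so $\bil(u,v)_k$ is well defined and
continuous. Since $k^4-\frac12|k|\ge\frac12k^4$, the elementary bound
\eqref{e:integral} of the appendix gives
$$
\e^{t|k|/2}|\bil(u,v)_k(t)|
\le\varphi(t)^2k^2\int_0^t\e^{-(t-s)k^4/2}\sqrt{t/s}\,ds
\le4\varphi(t)^2\min\{tk^2,k^{-2}\}.
$$
Square, multiply by $|k|^{2\beta}$ and sum over $k$. By \eqref{e:sum} and
$4\sqrt6<10$,
$$
|\bil(u,v)(t)|_{\beta,t}\le10\,t^{(3-2\beta)/8}\varphi(t)^2 ,
\qquad\beta\in[\tfrac12,1].
$$
The cases $\beta=1$ and $\beta=\frac12$ give \eqref{e:bilinear}.
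\end{proof}

By a \emph{smooth solution on} $[t_0,T)$ we mean a function in
$C([t_0,T);\dot H^{1/2})$ which is $C^\infty$ in space and time and solves
\eqref{e:SG} for $t_0<t<T$.

\begin{proposition}\label{p:local}
Let $T\in(0,\infty]$ be such that $\eps\le\frac1{50}$ on $(0,T)$. Then
there is a smooth solution $h$ on $[0,T)$ with $h(0)=h_0$ and
$|h(t)|_{1,t}\le2\varphi(t)$ for $0<t<T$.
\end{proposition}

For $h_0=0$ we set $\varphi=\eps=0$, and the statement holds with $h=0$.

\begin{proof}
The two lemmas and the observation after \eqref{e:decay} show that $\map$
maps $\spc(T)$ into itself, and that $\|\bil(u,v)\|\le\frac15\|u\|\|v\|$.
For $\|u\|,\|v\|\le2$ we obtain
$$
\|\map(u)\|\le1+\tfrac45,\qquad
\|\map(u)-\map(v)\|=\|\bil(u+v,u-v)\|\le\tfrac45\|u-v\| .
$$
Hence $\map$ has a fixed point $h$ with $\|h\|\le2$. By \eqref{e:bilinear},
$$
|h(t)-\e^{-tA}h_0|_{1/2}\le40\,\eps(t)^2\longrightarrow0
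\qquad\text{as }t\downarrow0,
$$
so $h(t)\to h_0$ in $\dot H^{1/2}$.

By \eqref{e:decay}, $h\in C((0,T);\dot H^n)$ for all $n$. Differentiating
the coefficients of $h=\map(h)$ gives $h_k'=-k^4h_k+k^2(h_x^2)_k$, which is
\eqref{e:SG}. If $h\in C^j((0,T);\dot H^n)$ for all $n$, then the same is
true of the right-hand side of \eqref{e:SG}, and so
$h\in C^{j+1}((0,T);\dot H^n)$ for all $n$. Thus $h$ is $C^\infty$ for $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Proposition \ref{p:local} with the largest admissible $T$, which is
positive because $\eps(t)\to0$. If $|h_0|_{1/2}\le\frac1{50}$, then
$T=\infty$ by \eqref{e:datum} with $\beta=\frac12$.

Smooth solutions do not branch at positive times. To see this, let $h$ be a
smooth solution on $[0,T_1)$, let $t_0\in(0,T_1)$, and let $h+w$ be a smooth
solution on $[t_0,T_2)$ with $w(t_0)=0$. Then
$\partial_tw+w_{xxxx}=-(w_x^2+2h_xw_x)_{xx}$. Testing with $w$, and using
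\eqref{e:key} and $|w|_1^2\le|w|_0|w|_2$, we find
$$
\tfrac12\tfrac{d}{dt}|w|_0^2+|w|_2^2=\scal{h_{xx},w_x^2}
\le|w|_2^2+\tfrac14|h_{xx}|_{L^\infty}^2|w|_0^2 .
$$
As $h_{xx}$ is locally bounded on $[t_0,T_1)$, Gronwall's lemma gives $w=0$
on the common interval. Therefore the local solution has a unique maximal
extension $h$ as a smooth solution, on an interval $[0,T_\bullet)$. This
proves (1) and (3), and (2) is \eqref{e:energy}.

Now let $T_\bullet<\infty$, $t_0\in(0,T_\bullet)$ and
$\beta\in(\frac12,1]$. By \eqref{e:datum}, Proposition \ref{p:local}
applies to the datum $h(t_0)$ on an interval of length
$$
\tau=\bigl(50\,|h(t_0)|_\beta\bigr)^{-8/(2\beta-1)}\in(0,\infty].
$$
The resulting smooth solution on $[t_0,t_0+\tau)$ agrees with $h$ wherever
both are defined. Maximality forces $\tau\le T_\bullet-t_0$, and this is
\eqref{e:leray}. For $\beta>1$ we have $|h(t)|_\beta\ge|h(t)|_1\to\infty$.
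\end{proof}

\subsection{Uniqueness in the class of weak solutions}

A \emph{weak solution} on $[0,T)$ is a function
$v\in L^\infty_{\mathrm{loc}}([0,T);L^2)\cap
L^2_{\mathrm{loc}}([0,T);\dot H^2)$
which solves \eqref{e:SG}, with datum $h_0$, in the sense of distributions.
Testing with $\e^{-ikx}$ shows that, after a change on a null set of times,
each $v_k$ is locally absolutely continuous and
\begin{equation}\label{e:weak}
v_k'=-k^4v_k+k^2(v_x^2)_k,\qquad v_k(0)=a_k .
\end{equation}
In particular $v$ is weakly continuous in $L^2$. As in
\cite[Section 2.2]{BR09}, uniqueness is asserted among the weak solutions
that obey the energy inequality.

\begin{theorem}\label{t:weakstrong}
Let $h_0\in\dot H^{1/2}$ and let $h$ be given by Theorem \ref{t:main}. Let
$v$ be a weak solution on $[0,T)$ with datum $h_0$ which satisfies the
energy inequality for almost every $t$. Then $v=h$ on
$[0,\min\{T,T_\bullet\})$.
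\end{theorem}

The comparison of energies below is Serrin's argument \cite{Ser63}, as in
\cite[Proposition 2.12]{BR09}. It requires a critical integrability of $h$
in time. This is what the second fixed point provides in \cite{BR09}; here
it is a property of $\varphi$.

\begin{proof}
By Minkowski's inequality,
$$
\|\varphi^2\|_{L^4(0,\infty)}
\le\sum_k|a_k|^2\Bigl(\int_0^\infty\min\{k^8,t^{-2}\}\,dt\Bigr)^{1/4}
=2^{1/4}|h_0|_{1/2}^2 .
$$
Since $|h|_1\le2\varphi$ near $t=0$ and $h$ is smooth afterwards,
$|h|_1^8$ is locally integrable on $[0,T_\bullet)$.

Let $w=v-h$ and $t<\min\{T,T_\bullet\}$. On compact subintervals of
$(0,T_\bullet)$, the coefficients of $h$ and $\partial_th$ decay uniformly
faster than any power of $|k|$. So by \eqref{e:weak} and
$|(v_x^2)_k|\le|v|_1^2$ we may differentiate
$\scal{v,h}=\sum_k v_k\overline{h_k}$ term by term, which gives
\begin{equation}\label{e:cross}
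\tfrac{d}{dt}\scal{v,h}+2\scal{v_{xx},h_{xx}}
=-\scal{h_{xx},v_x^2}-\scal{v_{xx},h_x^2}
=-\scal{h_{xx},w_x^2}.
\end{equation}
In the last step we used $\scal{v_{xx},h_x^2}=-2\scal{h_{xx},h_xv_x}$ and
\eqref{e:key}. The function $w_x$ vanishes somewhere, so
$|w_x|_{L^\infty}^2\le4\pi|w|_1|w|_2\le4\pi|w|_0^{1/2}|w|_2^{3/2}$. With
Young's inequality, and absolute constants $c$,
\begin{equation}\label{e:young}
|\scal{h_{xx},w_x^2}|=2|\scal{h_x,w_xw_{xx}}|
\le c\,|h|_1|w|_0^{1/4}|w|_2^{7/4}
\le|w|_2^2+c\,|h|_1^8|w|_0^2 .
\end{equation}
The right-hand side is integrable on $(0,t)$. Also
$\scal{v(s),h(s)}\to|h_0|_0^2$ as $s\downarrow0$, because $v$ is weakly and
$h$ is strongly continuous in $L^2$. Hence \eqref{e:cross} can be
integrated over $(0,t)$. Subtracting twice the result from the sum of the
energy inequality for $v$ and the energy equality for $h$, we get
$$
|w(t)|_0^2+2\int_0^t|w|_2^2\,ds\le2\int_0^t\scal{h_{xx},w_x^2}\,ds
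$$
for almost every $t$. By \eqref{e:young},
$|w(t)|_0^2\le2c\int_0^t|h|_1^8|w|_0^2\,ds$. Gronwall's lemma gives
$w(t)=0$ for almost every $t$, and weak continuity gives it for all $t$.
\end{proof}

\begin{remark}
By \eqref{e:energy}, every smooth solution starting at $h_0$ is a weak
solution with the energy inequality. So $h$ is the only maximal smooth
solution with this datum, and it is the solution constructed in \cite{BR09}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{An integral and a sum}

\begin{lemma}
For $t>0$, $k\ne0$ and $\beta\in[\frac12,1]$,
\begin{gather}
\int_0^t\e^{-(t-s)k^4/2}\sqrt{t/s}\,ds\le4\min\{t,k^{-4}\},
\label{e:integral}\\
\sum_k|k|^{2\beta}\min\{t^2k^4,k^{-4}\}\le6\,t^{(3-2\beta)/4}.
\label{e:sum}
\end{gather}
\end{lemma}

\begin{proof}
In \eqref{e:integral} the first factor increases in $s$ and the second
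decreases. By Chebyshev's integral inequality, the integral is at most the
integral of the first factor times the mean of the second. The former is at
most $\min\{t,2k^{-4}\}$ and the latter equals $2$.

For \eqref{e:sum} let $N=t^{-1/4}$. There are at most $2N$ terms with
$|k|\le N$, and each is at most $N^{2\beta-4}$. The terms with $|k|>N$ are
at most $N^{2\beta-2}k^{-2}$, and
$\sum_{k>N}k^{-2}\le\sum_{k>N}\frac2{k(k+1)}\le\frac2N$. The total is
therefore at most $6N^{2\beta-3}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
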